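\documentclass[nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\KK}{\mathfrak K}
\newcommand{\hh}{\mathcal H}
\newcommand{\CC}{\mathbb C}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Conformal Symmetries of All Ranks in Twisting Locally Rotationally Symmetric Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study conformal Killing tensors of every rank in Locally Rotationally Symmetric (LRS) spacetimes with nonzero rotation or spatial twist. The conformal geometry of these spacetimes is fixed by a curvature sign and one function of the semitetrad scalars. We show that all conformal Killing tensors are polynomials in the four Killing vectors unless this function is locally constant or belongs to one of three explicit families. For every member of these families we construct an additional tensor. No field equations are used. It follows that the lowest irreducible tensor can have any rank $r\geq2$, and that the charged Taub--NUT spacetimes with cosmological constant have no irreducible tensor of any rank.
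\end{abstract}

\maketitle

\section{Introduction}

Locally rotationally symmetric (LRS) spacetimes include the G\"odel universe, the Taub--NUT solutions and the axisymmetric Bianchi II, VIII and IX models \cite{Ellis,StewartEllis,vanElst}. In the 1+1+2 semitetrad formalism \cite{Clarkson} they are described by scalars alone, among them the rotation $\Omega$ of the flow vector $u^a$ and the twist $\xi$ of the preferred direction $e^a$. Singh \textit{et al} \cite{SEGM} studied the case $\Omega\xi\neq0$. Singh, Goswami and Maharaj \cite{SGM} then looked for a conformal Killing vector in the $[u,e]$ plane of these spacetimes, and concluded that a homothetic one always exists. Van den Bergh \cite{VdB}, using the metrics of Goode and Wainwright \cite{GW}, showed that self-similarity holds only in special cases and listed them. The conformal Killing vectors of hypersurface homogeneous LRS metrics with non-null orbits, in any direction, were classified by Apostolopoulos and Tsamparlis \cite{AT}. Conformal Killing horizons and gradient conformal vectors have been treated more recently \cite{recent}.

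A conformal Killing vector gives a constant of null geodesic motion that is linear in the momentum. Constants of higher degree, such as Carter's \cite{Carter}, come from conformal Killing tensors, and much less is known about them. The hypersurface homogeneous spacetimes with a non-null Killing spinor, which yields a tensor of rank two, are listed in \cite{VdBKS}. Spacetimes with Killing tensors of higher rank have been obtained by lifting mechanical systems \cite{GHKW,CG}, and nonexistence has been proved for particular metrics up to a bounded rank by computer algebra \cite{Vollmer,KS}. In Riemannian signature, Iwai and Katayama \cite{IK} found generalized Taub--NUT metrics with integrals of high degree. The work closest to ours in method concerns surfaces of revolution. Matveev and Shevchishin \cite{MS} analysed their cubic integrals by decomposing under the Killing vector, an idea we also use. Valent \cite{Valent} constructed families with integrals of any degree, in which sums of inverse square roots like ours appear. We know of no classification in arbitrary rank for a twisting LRS class. Here we give one, for all LRS spacetimes with $(\Omega,\xi)\neq(0,0)$ and with no assumption on the matter.

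The paper is arranged as follows. Section II gives the normal form of the metric, the null geodesic equations and the three exceptional families. Section III proves the main result, Theorem \ref{main}. Section IV treats the $[u,e]$ plane, the purely electric case, examples of every rank, and the Taub--NUT spacetimes. We conclude in Section V.

\section{Twisting LRS spacetimes in semitetrad formalism}

In an LRS spacetime each point is fixed by a one-parameter group of local isometries that preserve $u$ and $e$ and rotate the sheet orthogonal to both. We use the scalars of \cite{SGM}: the acceleration $\mathcal A$, expansion $\Theta$, shear $\Sigma$, rotation $\Omega$, sheet expansion $\phi$, twist $\xi$ and magnetic Weyl scalar $\hh$. A dot and a hat denote derivatives along $u$ and $e$. We call the spacetime \textit{twisting} if $\Omega$ and $\xi$ never vanish together. This covers LRS classes I and III as well as the case $\Omega\xi\neq0$. All fields are smooth.

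\subsection{Description of the metric}

The metrics are known \cite{GW,VdB}. We derive a form that stays regular where $|\Omega|=|\xi|$. Take an orthonormal coframe with $\omega^0=-u_adx^a$ and $\omega^1=e_adx^a$, and put $\zeta=\omega^2+i\omega^3$. Rotational symmetry allows only the terms
\begin{align}
d\omega^A&=c^A\omega^0\wedge\omega^1+t^A\omega^2\wedge\omega^3\qquad(A=0,1),\nonumber\\
d\zeta&=(\eta+i\varpi)\wedge\zeta,\qquad d\varpi=\kappa_1\omega^0\wedge\omega^1+\kappa_2\,\omega^2\wedge\omega^3 .
\end{align}
Here $\varpi$ is real, $\eta=(\frac13\Theta-\frac12\Sigma)\omega^0+\frac12\phi\,\omega^1$, and $t=t^0u+t^1e=2(\xi e-\Omega u)\neq0$. The gradient of any LRS scalar $\Psi$ lies in the $[u,e]$ plane, so $d^2\Psi=0$ gives $t(\Psi)=0$. From $d^2\omega^A=0$ we get
\be\label{dt}
dt^A+2t^A\eta+c^A(t^0\omega^1-t^1\omega^0)=0 .
\ee
Evaluating this on $t$ gives $\eta(t)=0$, that is,
\be\label{con}
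\phi\,\xi=(\tfrac23\Theta-\Sigma)\,\Omega .
\ee
Together with $d^2\zeta=0$ this yields $\kappa_1=0$ and $d\eta=0$, so locally $\eta=d\log Y$. Then $d^2\varpi=0$ shows that $k=Y^2\kappa_2$ is constant, and we scale $Y$ so that $k\in\{0,\pm1\}$. By (\ref{dt}), the vector
\be
W=2Y^2(\xi e-\Omega u)
\ee
preserves $\omega^0$ and $\omega^1$. It rotates $\zeta$, so it is a Killing vector.

Near any point one of the null vectors $u\pm e$ is not orthogonal to $W$. Rescale it to a vector $V_0$ with $g(V_0,W)=Y^2$, and let $(\theta,\theta')$ be the combinations of $\omega^0,\omega^1$ dual to $(W,V_0)$. Both are invariant under $W$, so their exterior derivatives have no $\omega^0\wedge\omega^1$ part. Hence $d\theta=Y^{-2}\omega^2\wedge\omega^3$ and $\theta'=dx$ for some function $x$. Put $\sigma^1+i\sigma^2=\zeta/Y$. The form $\varpi-k\theta$ is closed, and we remove it by rotating the sheet frame. We arrive at
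\be\label{metric}
g=Y(x)^2\,\tilde g,\qquad \tilde g=-F(x)\,\theta^2+2\theta\,dx+(\sigma^1)^2+(\sigma^2)^2,
\ee
\be\label{MC}
d\theta=\sigma^1\wedge\sigma^2,\qquad d\sigma^1=k\,\sigma^2\wedge\theta,\qquad d\sigma^2=k\,\theta\wedge\sigma^1,
\ee
where
\be\label{F}
F=4Y^2(\Omega^2-\xi^2),\qquad dx=\pm2(\xi\,\omega^0+\Omega\,\omega^1).
\ee
A prime on a function denotes $d/dx$, and we write $G=F+k$ throughout. The LRS equations \cite{SGM}
\begin{gather*}
\dot\Omega=\mathcal A\xi+(\Sigma-\tfrac23\Theta)\Omega,\qquad
\dot\xi=(\tfrac12\Sigma-\tfrac13\Theta)\xi+(\mathcal A-\tfrac12\phi)\Omega+\tfrac12\hh,\\
\hat\Omega=(\mathcal A-\phi)\Omega,\qquad
\hat\xi=-\phi\xi+(\tfrac13\Theta+\Sigma)\Omega,\qquad
\hh=3\xi\Sigma-(2\mathcal A-\phi)\Omega,
\end{gather*}
combined with (\ref{con}), give $\dot F=-4Y^2\hh\xi$ and $\hat F=-4Y^2\hh\Omega$. Therefore
\be\label{FH}
|F'|=2Y^2|\hh| .
\ee

Equations (\ref{MC}) define a left-invariant coframe on $SU(2)$, the Heisenberg group or the universal cover of $SL(2,\mathbb R)$, for $k=1,0,-1$. We take the spacetime to be $M=I\times U$, where $I$ is an interval of $x$ and $U$ is a connected neighbourhood of the identity in the group. There are four Killing vectors: the three right-invariant fields, together with $W$ if $k\neq0$ and with the rotation of the sheet if $k=0$. Conversely, any $k$, $F$ and $Y>0$ give a twisting LRS metric, and a boost of $u$ makes $\Omega\xi\neq0$ \cite{VdB}.

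\subsection{Null geodesics and conformal Killing tensors}

A conformal Killing tensor (CKT) of rank $r$ is a homogeneous polynomial of degree $r$ in the momenta that is constant along null geodesics. We identify polynomials that agree on the null cone, which amounts to taking trace-free parts, and we allow complex coefficients. The CKTs form an algebra $\KK$ that depends only on $\tilde g$. Let $\KK_0$ be the subalgebra generated by the four Killing vectors. A CKT is \textit{irreducible} if it is not a polynomial in conformal Killing vectors.

We use one general fact. The trace-free CKT equation is of finite type in dimension at least three \cite{BCEG}. This is a property of its complexified symbol, so it holds in any signature. Hence, on a connected manifold, the CKTs of a given rank form a finite-dimensional space, and one that vanishes on an open set vanishes everywhere. In particular, an identity between CKTs may be proved after shrinking $I$.

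Write the momentum as $p\,dx+E\theta+P_1\sigma^1+P_2\sigma^2$, and set
\be
P=P_1+iP_2,\qquad L=P\bar P,\qquad R=E+Fp .
\ee
The Hamiltonian of $\tilde g$ is $H=Ep+\frac12(Fp^2+L)$, with brackets $\{P_1,P_2\}=E$, $\{P_2,E\}=kP_1$ and $\{E,P_1\}=kP_2$. Thus $E$ and $L$ are conserved, and
\be\label{flow}
\frac{dx}{d\tau}=R,\qquad \frac{dp}{d\tau}=-\tfrac12F'p^2,\qquad \frac{dP}{d\tau}=i(kp-E)P .
\ee
Functions on $U$ are differentiated along $P_1V_1+P_2V_2+pW$, where $(V_1,V_2,W)$ is dual to $(\sigma^1,\sigma^2,\theta)$. On the null cone
\be\label{cone}
L=-Fp^2-2Ep,\qquad R^2=E^2-FL .
\ee
Eliminating $P\bar P$, every polynomial on the cone has a unique form
\be\label{normal}
\sum_{l\geq0}P^lf_l+\sum_{l>0}\bar P^{\,l}f_{-l},
\ee
where the $f_l$ are polynomials in $(p,E)$. On functions of $(x,p,E)$ the flow acts as
\be\label{X}
X=R\,\partial_x-\tfrac12F'p^2\partial_p,\qquad XR=-\tfrac12F'L .
\ee

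Both $E$ and $L$ belong to $\KK_0$. For $k\neq0$ this is because $E^2+kL$ is the Casimir function, and for $k=0$ see (\ref{JJ}) below. Both Poisson commute with $H$ and with the four Killing vectors. Consequently, a CKT whose bracket with $E$ or $L$ is nonzero on the cone does not lie in $\KK_0$.

\subsection{The exceptional families}

We call $F$ \textit{exceptional} on an interval if $FGF'\neq0$ there and one of the following holds:
\begin{align}
(F+k)\frac{dx}{dF}&=\sum_i\frac{q_i}{\sqrt{\lambda_i(F+k)-1}},\tag{A}\\
(F+k)\frac{dx}{dF}&=\sum_i\frac{q_i}{\sqrt{\lambda_iF-1}},\tag{B}\\
k=0,\qquad\frac{dx}{dF}&=\frac{d\chi}{dF}-\frac{\chi}{F},\qquad
\chi=\chi_0(F)+\sum_{i}\sum_{j\geq0}\frac{c_{ij}}{(F-c_i)^{j+1/2}} .\tag{C}
\end{align}
The sums are finite, the $q_i$ are \textit{rational}, the $\lambda_i$, $c_i$ and $c_{ij}$ are complex constants, and $\chi_0$ is a polynomial. The square roots are smooth and nonvanishing on the interval, and the right-hand sides must be real. For $k=0$, (A) and (B) coincide. Each family has members with arbitrarily many continuous parameters, and $x(F)$ is always an elementary function.

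\section{Conformal symmetries of arbitrary rank}

We reduce the CKT equation to two equations for the operator $X$, which we solve first. In this section a \textit{rational function} is a quotient of homogeneous polynomials in the momenta whose coefficients are smooth functions of $x$. After shrinking the interval, its zeros and poles depend smoothly on $x$ and have constant multiplicities.

\subsection{The radial equations}

Let $w^2=E^2+kL$, so that $R^2=w^2-GL$ on the cone. Let $(S,\epsilon)$ denote $(F,E)$, or $(G,w)$ if $k\neq0$. By (\ref{X}), where $S\neq0$ the flow acts on functions of $(x,R,\epsilon)$ as
\be
X=R\,\partial_x+\frac{S'}{2S}(R^2-\epsilon^2)\,\partial_R .
\ee
If $\gamma^2=1-\lambda S\neq0$ with $\lambda$ constant, direct substitution gives
\be\label{factor}
X\log(R-\gamma\epsilon)=\frac{S'}{2S}\Big(R+\frac{\epsilon}{\gamma}\Big).
\ee
The functions $(1-\lambda S)^{-1/2}$ with distinct $\lambda\in\CC$ are linearly independent on any interval of $S$, since their branch points differ.

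\begin{lemma}\label{mult}
Let $SS'\neq0$, and let $f\neq0$ be a rational function of $(R,\epsilon)$ with $Xf=[\alpha(x)R+\beta(x)\epsilon]f$. Then on a subinterval
\be\label{prod}
f=C(x)\,\epsilon^{n_0}\prod_i(R-\gamma_i\epsilon)^{n_i},\qquad
\gamma_i^2=1-\lambda_iS,\qquad
\beta=\frac{S'}{2S}\sum_i\frac{n_i}{\gamma_i},
\ee
with integers $n_0,n_i$ and constants $\lambda_i$. In particular, if $FF'\neq0$, a polynomial in $(p,E)$ annihilated by $X$ lies in $\CC[E,L]$.
\end{lemma}

\begin{proof}
Factorize $f$ as in (\ref{prod}), with distinct smooth $\gamma_i$ and $n_i\neq0$. Since $Xf/f$ has no pole at $R=\gamma_i\epsilon$, we have $\gamma_i\gamma_i'=(S'/2S)(\gamma_i^2-1)$. Hence $\gamma_i\neq0$ and $(\gamma_i^2-1)/S$ is constant. The formula for $\beta$ follows from (\ref{factor}).

For the last statement take $(S,\epsilon)=(F,E)$ and $\beta=0$. By linear independence, $\gamma_i$ and $-\gamma_i$ occur with equal multiplicity. Since $R^2-\gamma_i^2E^2=F(\lambda_iE^2-L)$, the polynomial is a function of $x$ times an element of $\CC[E,L]$, and $Xf=0$ makes that function constant.
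\end{proof}

\begin{lemma}\label{add}
Let $k=0$ and $FF'\neq0$. If a rational function $h$ of $(p,E)$ satisfies $Xh=Fp^2$, then (C) holds on a subinterval. Conversely, if (C) holds on $I$, there is such an $h$ on $I$ whose denominator lies in $\CC[E,L]$.
\end{lemma}

\begin{proof}
The function $h$ has degree one. We have $Fp^2=(R^2+E^2)/F-2RE/F$, and $X$ reverses parity in $R$. The even part of $h$ can therefore be taken to be $-2E\int dx/F$. Use $F$ as the independent variable, and put $s=E^2/L$, so that $R^2=L(s-F)$. Let $\chi(F)$ be any solution of the linear equation $dx/dF=\chi_F-\chi/F$. The odd part of $h$ can be written as $R\,[2\chi/F+B(F,s)]$ with $B$ rational in $s$, and its equation becomes
\be\label{B}
(s-F)B_F-\tfrac12B=\chi_F .
\ee

Suppose that $B$ has a pole at $s=c(F)$ with leading term $a(s-c)^{-d}$. If $c\equiv F$, the left side of (\ref{B}) has the pole $(d-\frac12)a(s-F)^{-d}$, which is impossible. Otherwise, the pole of order $d+1$ cancels only if $c$ is constant. So on a subinterval
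\[
B=\sum_{j\geq0}b_js^j+\sum_c\sum_{j\geq1}a_{cj}(s-c)^{-j}
\]
with finitely many terms and constant $c$. Equation (\ref{B}) is then equivalent to
\begin{gather*}
\partial_Fb_{j-1}=(F\partial_F+\tfrac12)b_j,\qquad
[(c-F)\partial_F-\tfrac12]a_{cj}=-\partial_Fa_{c,j+1}\qquad(j\geq1),\\
\chi_F=\sum_c\partial_Fa_{c1}-(F\partial_F+\tfrac12)b_0 .
\end{gather*}
Descending induction on $j$ shows that each $b_j$ is a polynomial in $F$. The operator $(c-F)\partial_F-\frac12$ multiplies $(F-c)^{-n-1/2}$ by $n$, so the same induction shows that each $a_{cj}$ is a finite combination of these powers with integers $n\geq0$. Thus $\chi$ has the form in (C).

Conversely, $B=(F-c)^{-1/2}/(s-c)$ solves (\ref{B}) for $\chi=(F-c)^{-1/2}$. Differentiating in $c$ gives solutions for the higher powers. For polynomial $\chi$ there is a polynomial solution, because the operator in (\ref{B}) commutes with $s$ and multiplies $(s-F)^n$ by $-(n+\frac12)$.
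\end{proof}

We also need an observation for constant $F$, when $X=R\,\partial_x$. If $f\neq0$ is rational and $Xf=i\Phi f$, where $\Phi$ is a linear form in $(p,E,w)$ with constant coefficients, then
\be\label{exp}
f(x)=f(x_0)\exp[i(x-x_0)\Phi/R].
\ee
The exponential of a nonconstant rational function on a line or conic has an essential singularity. Hence $\Phi$ must be a constant multiple of $R$.

\subsection{Curved sheets}\label{curved}

Let $k\neq0$, and work on an interval where $G\neq0$. Then $w^2=E^2-2kEp-kFp^2$ is not the square of a rational function of $(p,E)$.

The right-invariant fields span a copy of $\mathfrak{sl}_2(\CC)$. It acts on the finite-dimensional space of CKTs of rank $r$ and preserves $\KK_0$. By complete reducibility it suffices to study a highest weight vector $K$, of spin $j$ say.

Let $\pi$ be the two-dimensional representation of the group, with highest weight vector $v_0$, and let $(a,b)$ be the components of $\pi(y)^{-1}v_0$ for $y\in U$. In a suitable basis, (\ref{MC}) gives
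\be\label{ab}
\frac{da}{d\tau}=-\frac i2(kp\,a+\bar Pb),\qquad \frac{db}{d\tau}=-\frac i2(kPa-kp\,b).
\ee
Right-invariant fields act only on the coefficients of $K$ in (\ref{normal}). At fixed $x$, each nonzero coefficient is thus a highest weight vector of a spin $j$ module of functions on $U$. Such a function is a matrix coefficient, obtained by applying a linear functional to $(\pi(y)^{-1}v_0)^{\otimes2j}$. So $K$ is a form of degree $2j$ in $(a,b)$, whose coefficients are polynomials in the momenta depending on $x$ alone. The monomials $a^nb^{2j-n}$ are linearly independent on $U$.

Define $\Lambda_\pm=(E\pm w)a+\bar Pb$. From (\ref{flow}) and (\ref{ab}),
\be\label{Lam}
\frac{d\Lambda_\pm}{d\tau}=-\frac i2(kp-E\pm w)\Lambda_\pm,\qquad
P\Lambda_+\Lambda_-=LJ,\qquad J=-kPa^2+2Eab+\bar Pb^2 .
\ee
The function $J$ commutes with $P$, $\bar P$ and $E$. It is therefore the momentum of a right-invariant field, and $J\in\KK_0$. Solving for $(a,b)$ in terms of $\Lambda_\pm$ and using $\bar P=L/P$, we obtain a finite sum
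\be\label{dec}
K=\sum_{n=0}^{2j}\sum_{l\in\mathbb Z}\Lambda_+^n\Lambda_-^{2j-n}P^l\,f_{nl},
\ee
with $f_{nl}$ rational in $(p,E,w)$. The monomials in (\ref{dec}) are linearly independent, and the flow multiplies each by a function of $(p,E,w)$. Hence each term is conserved separately, and $f=f_{nl}$ satisfies
\be\label{res}
Xf=i\,[\,mw+\mu(kp-E)\,]\,f,\qquad m=n-j,\quad\mu=j-l .
\ee
Both $m$ and $\mu$ are integers or half-integers.

Assume now that $FF'\neq0$ and $f\neq0$. Let $f^*$ be obtained from $f$ by $w\to-w$. The product $ff^*$ is rational in $(R,E)$, and
\[
X(ff^*)=2i\mu\,\frac{kR-GE}{F}\,ff^* .
\]
If $\mu\neq0$, Lemma \ref{mult} with $(S,\epsilon)=(F,E)$ gives $G\,dx/dF=(i/4\mu)\sum n_i/\gamma_i$ on a subinterval. Since $i/\gamma_i=\pm(\lambda_iF-1)^{-1/2}$, this is (B).

The quotient $h=f/f^*$ satisfies $Xh=2imw\,h$. Using $GE^2=kR^2+Fw^2$, write $h=h_0+Eh_1$ with $h_0,h_1$ rational in $(R,w)$. The substitution $E\to-E$ at fixed $(R,w)$ commutes with $X$. So $h_0$ and $h_1$ satisfy the same equation as $h$, and at least one is nonzero. If $m\neq0$, Lemma \ref{mult} with $(S,\epsilon)=(G,w)$ gives $G\,dx/dF=-(i/4m)\sum n_i/\gamma_i$ on a subinterval. This is (A).

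Next suppose that only terms with $m=0$ occur in (\ref{dec}); here $F$ may also be constant. Then $j$ is an integer, and by (\ref{Lam})
\be\label{JK}
K=J^j\tilde K,
\ee
where $\tilde K$ has the form (\ref{normal}) with rational $f_l$. These do not involve $w$, because $K$ and $J$ do not. The coefficients of $a^{2j}$ and $b^{2j}$ in $K$ are $(-kP)^j\tilde K$ and $\bar P^j\tilde K$, and both are polynomials. By the uniqueness of (\ref{normal}), the first shows that $f_l$ is a polynomial for $l\geq0$, and the second shows it for $l\leq0$. Thus $\tilde K$ is a CKT whose coefficients depend only on $x$.

If, in addition, only $\mu=0$ occurs, then $\tilde K=f_0$ and $Xf_0=0$. When $FF'\neq0$, Lemma \ref{mult} gives $f_0\in\CC[E,L]$, so $K\in\KK_0$. We conclude that \textit{if $k\neq0$, $FGF'\neq0$ and neither (A) nor (B) holds on any subinterval, then $\KK=\KK_0$.}

\subsection{Flat sheets}\label{flat}

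Let $k=0$ and $F\neq0$. Choose coordinates with $\sigma^1=dy_1$, $\sigma^2=dy_2$ and $\theta=dv+\frac12(y_1dy_2-y_2dy_1)$, and put $z=y_1+iy_2$. The Killing momenta are $E$ and
\be\label{JJ}
J=P+iEz,\qquad\bar J,\qquad J_3=y_1P_2-y_2P_1+\tfrac12E|z|^2,\qquad\text{with}\quad L=J\bar J-2EJ_3 .
\ee
We also need the function
\be\label{D}
D=2Ev+y_1P_1+y_2P_2,\qquad \frac{dD}{d\tau}=2Ep+L=-Fp^2 .
\ee

The Killing algebra is solvable, and its derived algebra is spanned by $\partial_v$, $\partial_1-\frac12y_2\partial_v$ and $\partial_2+\frac12y_1\partial_v$. By Lie's theorem these three fields act nilpotently on the CKTs of a given rank. The coefficients of any CKT $K$ are therefore polynomials in $(v,y_1,y_2)$. For $E\neq0$ we may trade these coordinates for $(D,J,\bar J)$. Then, for some $n$, $E^nK$ is a polynomial in $J$ and $\bar J$ whose coefficients are sums of terms
\be\label{terms}
P^l\sum_{\nu=0}^dD^\nu f_\nu ,\qquad f_d\neq0,
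\ee
one for each $l$. The $f_\nu$ are polynomials in $(p,E)$ depending on $x$, and for $l<0$ we read $P^l$ as $\bar P^{|l|}$. Each term (\ref{terms}) is conserved separately, and its leading coefficient satisfies
\be\label{lead}
Xf_d=ilE\,f_d .
\ee

Suppose that $F'\neq0$. If a term with $l\neq0$ occurs, Lemma \ref{mult} gives (B) on a subinterval. If a term with $l=0$ and $d\geq1$ occurs, then $Xf_d=0$ and $Xf_{d-1}=d\,Fp^2f_d$. Thus $h=f_{d-1}/(d\,f_d)$ satisfies $Xh=Fp^2$, and Lemma \ref{add} gives (C) on a subinterval. If neither occurs, Lemma \ref{mult} shows that $E^nK\in\KK_0$.

It remains to cancel the factor $E^n$. If $n\geq1$, write $E^nK=\Pi_0(J,\bar J,J_3)+E\,\Pi_1$ with $\Pi_1\in\KK_0$. On the part $E=0$ of the complexified null cone we have $J=P$, $\bar J=\bar P$ and $J_3=y_1P_2-y_2P_1$. These are algebraically independent, since $F\neq0$ allows (\ref{cone}) to be solved for $p$. So $\Pi_0=0$ and $E^{n-1}K\in\KK_0$. By induction, \textit{if $k=0$, $FF'\neq0$ and neither (B) nor (C) holds on any subinterval, then $\KK=\KK_0$.}

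One member of (C) needs separate attention. For $\chi=-1/c$ we have $F=F_0e^{cx}$, and
\be\label{T1}
T=D-2p/c
\ee
is a conformal Killing vector. Here $F\,dx/dF$ is a nonzero real constant. By linear independence, (B) could then contain only a term with $\lambda=0$, which is imaginary. So only $l=0$ occurs in (\ref{terms}). Substitute $D=T+2p/c$. The coefficients of the powers of $T$ are annihilated by $X$, so they lie in $\CC[E,L]$. The cancellation of $E^n$ works as before, because $J,\bar J,J_3,T$ are algebraically independent on $E=0$. In this case, then, $\KK$ is generated by $\KK_0$ and $T$.

\subsection{Construction of the additional tensors}

We now show that each of the three conditions is sufficient. In (A) and (B), take the $\lambda_i$ distinct and choose the square roots so that $q_i>0$. Let $N$ be the least positive integer for which all $n_i=2Nq_i$ are integers.

If (B) holds, put $\gamma_i=-i\sqrt{\lambda_iF-1}$ and
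\be\label{KB}
K_B=P^N\exp\Big(-iNk\!\int\!\frac{dx}{F}\Big)\prod_i\Big(\frac{R-\gamma_iE}{\sqrt{|F|}}\Big)^{n_i}.
\ee
By (\ref{factor}) and (B), the logarithmic derivative of the product along the flow is $iNGE/F$. That of the exponential is $-iNkR/F$, and that of $P^N$ is $iN(kR-GE)/F$. These add to zero, so $K_B$ is a CKT of rank $N+\sum n_i$. Since $\{K_B,L\}=-2iNE\,K_B\neq0$, it is not in $\KK_0$.

If (A) holds and $k\neq0$, put $\gamma_i=-i\sqrt{\lambda_iG-1}$ and
\be\label{KA}
K_A=(P\Lambda_+^2)^N\prod_i\Big(\frac{R-\gamma_iw}{\sqrt{|G|}}\Big)^{n_i}.
\ee
The first factor has logarithmic derivative $-iNw$ by (\ref{Lam}), and the product has $iNw$ by (\ref{factor}) and (A). So $K_A$ is conserved for either sign of $w$. Writing $K_A=K^{(0)}+wK^{(1)}$ with polynomial $K^{(0)}$ and $K^{(1)}$, we obtain two CKTs. Since $\{K_A,L\}=-2iNw\,K_A\neq0$, at least one of them is not in $\KK_0$.

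If (C) holds, take $h$ from Lemma \ref{add}, with denominator $Q\in\CC[E,L]$. By (\ref{D}),
\be
K_C=Q\,(D+h)
\ee
is a CKT. It is not in $\KK_0$, because $\{K_C,E\}=2EQ\neq0$.

\subsection{Irreducibility of the additional tensors}

To see that these tensors are irreducible we need the conformal Killing vectors when $FF'\neq0$. These are known \cite{AT}, and we include a short derivation.

Let $\mathcal L_Z\tilde g=2\psi\tilde g$. By (\ref{FH}) the Weyl tensor is nonzero, so it has type D and $Z$ preserves the null directions $u\pm e$ and the sheet. Under a conformal rescaling, $t$ scales inversely to the metric. By (\ref{F}), the form $dx$ and the tensor $g(t,t)\,g=-F\tilde g$ are therefore conformal invariants. It follows that $Zx=c_0$ is constant and $2\psi=-c_0F'/F$. Moreover, $Z$ projects to a conformal vector of the surface with metric $(\sigma^1)^2+(\sigma^2)^2$ and curvature $k$. Hence $\psi$ does not depend on $x$, and is constant.

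If $c_0=0$, then $Z$ is a Killing vector tangent to the level sets of $x$ that preserves $W$ and both null directions. It is fixed by its value and its rate of sheet rotation at one point, so it is a combination of the four Killing vectors. If $c_0\neq0$, then $F'/F$ is a nonzero constant and the surface has a proper homothety, so $k=0$. This is the case (\ref{T1}). We have proved the following.

\begin{theorem}\label{main}
Let $M=I\times U$ be a twisting LRS spacetime, with $F=4Y^2(\Omega^2-\xi^2)$ nonconstant.
\begin{enumerate}
\item If $I$ contains an interval on which $F$ is nonconstant and which has no exceptional subinterval, then every conformal Killing tensor of $M$, of any rank, is a polynomial in the four Killing vectors.
\item If $F$ satisfies (A), (B) or (C) on $I$, with $F(F+k)F'\neq0$, then $M$ admits an irreducible conformal Killing tensor, with one exception. The exception is $k=0$, $F=F_0e^{cx}$, where there is a fifth conformal Killing vector and the five generate all conformal Killing tensors.
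\end{enumerate}
\end{theorem}

In the first case all Killing tensors of $g$ are reducible too, whatever the function $Y$. Indeed, a Killing tensor agrees on the null cone with a polynomial in the Killing vectors. The difference is $g^{ab}$ times a Killing tensor of rank lower by two, and induction applies.

\section{Special cases}

\subsection{Vectors in the $[u,e]$ plane}

A vector in this plane has momentum $\alpha E+\beta p$. If it is conserved, the terms linear in $P$ and $\bar P$ show that $V_1$ and $V_2$ annihilate $\alpha$ and $\beta$. So does $W=-[V_1,V_2]$. The remaining terms give $R(\alpha'E+\beta'p)=\frac12\beta F'p^2$, so that $\alpha'=\beta'=\beta F'=0$.

The conformal Killing vectors in the plane are therefore the multiples of $W$, together with $\partial_x$ when $F$ is constant. The latter is a proper homothety exactly when $Y'/Y$ is a nonzero constant, in agreement with \cite{VdB}. The vector found in \cite{SGM} points along $W$. The conformal factor computed there contains the factor $3\Omega\Sigma-2\Omega\Theta+3\phi\xi$, which vanishes by (\ref{con}), so that vector is a Killing vector and cannot be normalized to a proper homothety. It is null where $|\Omega|=|\xi|$, as stated in \cite{SGM}.

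\subsection{Purely electric spacetimes}

By (\ref{FH}), $F$ is constant exactly when $\hh=0$. Then $p$ is a fifth linear integral, and there are three cases.

\begin{enumerate}
\item \textbf{$F=-k$.} For $k=1,-1,0$ the metric $\tilde g$ is respectively the Einstein static universe, the product of a line with three-dimensional anti-de Sitter space, and the isotropic plane wave. These are conformally flat. On a conformally flat space every CKT is locally a polynomial in conformal Killing vectors \cite{Eastwood}.

\item \textbf{$k\neq0$, $F\neq-k$.} By (\ref{res}) and (\ref{exp}), $mw+\mu(kp-E)$ is a multiple of $E+Fp$. This forces $m=0$ and $\mu G=0$, so $\mu=0$. By (\ref{JK}), each highest weight vector is $J^jf_0$, where $f_0$ is a polynomial in $(p,E)$ independent of $x$. Hence $\KK_0$ and $p$ generate $\KK$.

\item \textbf{$k=0$, $F\neq0$.} By (\ref{lead}) and (\ref{exp}), only $l=0$ occurs. Now $R$ is conserved, and by (\ref{D}) so is
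\be\label{T2}
T=RD+xFp^2 .
\ee
Rewrite a term (\ref{terms}) as $\sum g_\nu T^\nu$. The $g_\nu$ are independent of $x$, and their denominators are powers of $R$. The part free of $D$ is $\sum g_\nu(xFp^2)^\nu$, and it is a polynomial for every $x$. Since $R$ and $p$ are coprime, each $g_\nu$ is a polynomial.

On $E=0$, the relations among $J,\bar J,J_3,p,T$ are generated by $J\bar J+Fp^2=0$. On the whole cone this expression equals $2E(J_3-p)$. So $E^n$ can again be cancelled, and $\KK_0$, $p$ and $T$ generate $\KK$. The five vectors commute with $E$, while $\{T,E\}=2ER$, so $T$ is irreducible.
\end{enumerate}

We summarize these cases as follows.

\begin{theorem}\label{electric}
Let a twisting LRS spacetime have $\hh=0$ and $F\neq-k$. If $k\neq0$, its five conformal Killing vectors generate all conformal Killing tensors. If $k=0$, exactly one more generator is needed, the irreducible tensor (\ref{T2}) of rank two.
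\end{theorem}

The G\"odel universe ($k=-1$, $F=2$) belongs to the first case and the Som--Raychaudhuri spacetime ($k=0$, $F>0$) to the second. In the second case $\tilde g$ is a product with a line; irreducible Killing tensors on Riemannian products are studied in \cite{MN}. Theorems \ref{main} and \ref{electric}, with the conformally flat case, cover a neighbourhood of every point in an open dense subset of any twisting LRS spacetime.

\subsection{Irreducible tensors of prescribed rank}

Let $k\neq0$, and suppose that (B) holds on $I$ while (A) holds on no subinterval. Then the whole algebra can be found. By Section \ref{curved}, each highest weight vector has the form (\ref{JK}), and each term of $\tilde K$ is conserved.

For a nonzero term $P^lf_l$ with $l>0$ we have $Xf_l=-il(kp-E)f_l$. Apply Lemma \ref{mult} and compare with (B). By linear independence, the multiplicity of the root $\gamma_i$ in $f_l$ exceeds that of $-\gamma_i$ by $2lq_i$. Hence $N$ divides $l$, and $K_B^{l/N}$ divides $P^lf_l$. The quotient is a polynomial annihilated by $X$, so it lies in $\CC[E,L]$. The terms with $l<0$ follow by complex conjugation. Thus $\KK$ is generated by $\KK_0$, $K_B$ and $\bar K_B$.

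For an example take $k=1$, an integer $n\geq1$, and
\be\label{ex}
F=1+2\tan^2\frac{\sqrt2\,x}{n},\qquad |x|<\frac{n\pi}{2\sqrt2}.
\ee
For $x>0$,
\[
G\,\frac{dx}{dF}=\frac{n/2}{\sqrt{F-1}}=\frac{n/(2\sqrt2)}{\sqrt{G/2-1}} .
\]
So (B) holds with $N=1$. Condition (A) fails on every subinterval, because $\sqrt2$ is irrational. Formula (\ref{KB}) becomes
\be\label{exK}
K_B=P\,F^{-n/2}\,e^{-i\int dx/F}\Big(E+Fp+i\sqrt2\,E\tan\frac{\sqrt2\,x}{n}\Big)^{n},
\ee
which is smooth and conserved on the whole interval (\ref{ex}). This gives the following result.

\begin{theorem}
For every $r\geq2$, the metric (\ref{metric}) with $k=1$, arbitrary $Y$, and $F$ given by (\ref{ex}) with $n=r-1$ has no irreducible conformal Killing tensor of rank below $r$. The real and imaginary parts of (\ref{exK}) are irreducible of rank $r$. With the four Killing vectors they generate all conformal Killing tensors.
\end{theorem}

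No calculation up to a fixed rank can therefore decide whether a twisting LRS spacetime has a hidden conformal symmetry.

\subsection{Taub--NUT spacetimes}

The charged Taub--NUT solutions with NUT parameter $n\neq0$, mass $M_0$, charge $Q_0$ and cosmological constant $\Lambda$ are
\begin{gather}
g=-\frac{4n^2\Delta}{Y^2}\,\theta^2+4n\,\theta\,d\varrho+Y^2[(\sigma^1)^2+(\sigma^2)^2],\qquad Y^2=\varrho^2+n^2,\label{NUT}\\
\Delta=k(\varrho^2-n^2)-2M_0\varrho+Q_0^2-\Lambda(\tfrac13\varrho^4+2n^2\varrho^2-n^4).\nonumber
\end{gather}
They have the form (\ref{metric}), with $\varrho=n\tan(x/2)$ and $F=4n^2\Delta/Y^4$. Thus $F$ is a real trigonometric polynomial in $x$. It is constant only if $\Delta=-\frac13\Lambda Y^4$. Comparing the coefficients of $\varrho^2$ then gives $F=-k$, the conformally flat case.

Now let $F$ be any real trigonometric polynomial of degree $d\geq1$, and suppose that it is exceptional on an interval. Continue the identity (A), (B) or (C) analytically along two paths on which $\mathrm{Im}\,x\to\pm\infty$, avoiding the discrete set of singular points. On these paths $F\to\infty$ and $F\,dx/dF=F/F'\to\pm i/d$.

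On the other hand, in (A) and (B) the quantity $F\,dx/dF$ tends to the constant term with $\lambda_i=0$, or to zero if there is none. In (C) it is a fixed polynomial in $F$ plus terms that tend to zero. In each case a finite limit is the same on both paths. This is a contradiction, and Theorem \ref{main} gives the following.

\begin{theorem}
If $F$ is a nonconstant trigonometric polynomial in $x$, then every Killing tensor and every conformal Killing tensor is a polynomial in the four Killing vectors and the metric. This holds in particular on every connected open subset of a charged Taub--NUT spacetime (\ref{NUT}) that is not conformally flat, for any $k$ and $\Lambda$.
\end{theorem}

So the Runge--Lenz symmetry of the self-dual Euclidean Taub--NUT metric has no counterpart, in any rank, in the Lorentzian solutions.

\section{Conclusion}

We have determined locally which LRS spacetimes with rotation or spatial twist admit an irreducible conformal Killing tensor, with no bound on the rank and no restriction on the matter. The answer depends only on $k$ and on $F=4Y^2(\Omega^2-\xi^2)$ as a function of $x$. Such a tensor exists in the families (A), (B) and (C), apart from the exponential case with $k=0$, and when $k=0$ and $F$ is a nonzero constant. In the other cases the conformal Killing vectors generate every polynomial constant of null geodesic motion. The lowest irreducible tensor can have any rank from two upwards, while the G\"odel and Taub--NUT spacetimes have none.

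We found complete sets of generators for the nonexceptional metrics, for constant and exponential $F$, and for the members of (B) with $k\neq0$ that are not in (A). For the other exceptional metrics we constructed irreducible tensors but not a full set of generators. LRS class II lies outside this analysis, since the vector $W$ vanishes there.

\end{document}
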